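# Sharp edges, localized patches and front speeds in a nonlocal model of clonal plant growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal model of clonal growth used for *Posidonia oceanica* meadows is studied analytically in one dimension. Its fronts and localized structures have so far been known from numerical computations. For long-range competition the dynamics is proved to reduce, uniformly in time, to the motion of sharp edges. The competition felt at the edge of a meadow obeys an equal-area law, which fixes the front speed and the density overshoot. A pushed front faster than the marginal stability speed persists forever. A slower one is a transient, and its lifetime is determined. For every range of competition the asymptotic invasion speed is at least the marginal stability speed. Explicit conditions for permanent localization of patches are obtained, together with a lower bound on the invasion speed that holds whatever pattern forms behind the front.

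## I. Introduction

Plants that help their close neighbors and compete with distant ones organize into patches, gaps and stripes [1], and seagrass meadows are a striking example [2]. The recovery of a damaged meadow depends on how the boundary between vegetation and bare soil moves.

Ruiz-Reynés, Martín, Hernández-García, Knobloch and Gomila [3] explored this question numerically in a reduced model. They found a populated state P, an unpopulated state U, a stripe state S, localized patches, and fronts between these states. The P-U front has a pronounced overshoot, and its speed lies on the same curve as that of the S-U front. When U is unstable the measured speed disagrees with the marginal stability prediction, which they attributed to slowing by nonlocal competition.

The model has no comparison principle, and rigorous results for related equations cover only part of this behavior. Spreading speeds and front delays are known for the nonlocal Fisher-KPP equation [4,5], which has no facilitation and hence only pulled fronts. Recent work with both facilitation and competition treats the onset of patterns analytically and large-amplitude states numerically [6]. Interface limits on bounded intervals of the slow time are classical for activator-inhibitor systems [7]. The closest work is that of Billingham [8]. Using numerics and formal asymptotics for a model with local facilitation and wide competition, he found waves slower than the linear speed that survive for long times, and explained their fate through a first-order equation for the tail. That mechanism, which appears in Sec. IV C, is his.

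Here we give a rigorous theory of the nonlocal model of Ref. [3] for wide competition. To our knowledge the uniform-in-time reduction, the resulting speed and lifetime theorems, and the bound for arbitrary wakes are new. The model and its reduction are presented in Sec. II, localized structures in Sec. III, and fronts in Sec. IV. Longer proofs are in the Appendices. No simulations are used.

## II. Model

### A. Scaled equation

We take version I of Ref. [3], measure time in units of $1/\omega_b$ and length in units of $\sqrt{d_0/\omega_b}$, and set $u=an$. Then

$$
u_t=\big((1+\delta u)u_x\big)_x+u\,[\,r+mJ*\phi(u)-Bu^2-W\,],\qquad W=k\,G_\sigma*\phi(u). \tag{1}
$$

Here $\phi(u)=1-e^{-u}$, $m=\omega_{d0}/\omega_b$, $r=1-m$, $k=\kappa/\omega_b$, $B=b/(a^2\omega_b)$ and $\delta=d_1/(ad_0)$. The kernels $G_\sigma$ and $J=G_s$ are normalized Gaussians of widths $\sigma$ and $s$. We write $G=G_1$, and $\Phi$ for its distribution function. The *Posidonia* values are

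$$
k=0.8,\quad B=0.02779,\quad \delta=0.28,\quad s=1.99,\quad \sigma=27.8,
$$

which motivates the limit $\sigma\to\infty$ with the other parameters fixed.

Fix $M$ with $BM^2>1$. Initial data satisfy $0\le u_0\le M$ and are bounded in $C^3$ independently of $\sigma$. Standard parabolic theory [9] gives a global solution with $0\le u\le M$, bounded in $C^{2+\alpha,1+\alpha/2}$ uniformly in $\sigma\ge1$. A *limit* always means a subsequential local $C^{2,1}$ limit of translates. A solution defined for all $t\le0$ is called *ancient*.

### B. Short scale: a single edge

Since $|W_x|\le k/\sigma$, limits as $\sigma\to\infty$ solve

$$
v_t=\big((1+\delta v)v_x\big)_x+v\,[\,r+mJ*\phi(v)-Bv^2-w(t)\,], \tag{2}
$$

with $w\ge0$ uniformly Lipschitz. This equation does have a comparison principle.

For constant $w$ its positive uniform states solve $g(v)=w$, where

$$
g(v)=1-me^{-v}-Bv^2 .
$$

This concave function has its maximum $w_F$ at a point $u_F>0$, and we assume $w_F>0$. For $w<w_F$ there is an upper root $u_+(w)>u_F$. If also $w>r$, there is a lower positive root $u_-(w)$ and Eq. (2) is bistable.

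Let $w(t)\in[w_1,w_2]\subset(r,w_F)$ and fix $0<h<u_-(w_1)$. Define

$$
X^-=\inf\{x:v<u_F\},\qquad X^+=\sup\{x:v>h\}.
$$

When both are finite, $X^+-X^-$ is the *width* of the edge.

**Lemma 1.**

(a) An ancient solution of (2) with bounded width has $v_x<0$, and its width is at most a constant $\ell_0$ independent of the solution. The width of a nonincreasing solution on $t\ge0$ is bounded in terms of its initial width.

(b) For constant $w$ there is a front $V_w(x-c(w)t)$ from $u_+(w)$ to $0$, normalized by $V_w(0)=u_F$. Every ancient solution of bounded width is a translate of it. The speed $c(w)$ is continuous and strictly decreasing.

(c) There is $C$ such that $v(\cdot,0)\ge u_F$ on $x\le0$ implies $v>u_F$ for $x\le c(w_2)t-C$ and $t\ge C$.

(d) $c(w)>0$ if $w\le1-m/2-2B$, and $c(w)<0$ if $\int_0^{u_+(w)}u(1+\delta u)(g(u)-w)\,du<0$. The latter holds when $w_F-w$ is small.

The proof is in Appendix A.

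### C. Long scale: the competition field

Put $z=x/\sigma$ and let $\Omega$ be the vegetated set. Define $f(w)=k\phi(u_+(w))$ for $w\le w_F$, and extend it beyond $w_F$ by the constant $\rho_F=k\phi(u_F)$. Then $\rho_F\le f\le k$. The competition field of $\Omega$ solves

$$
W_\Omega=G*[\mathbf 1_\Omega f(W_\Omega)], \tag{3}
$$

and a solution exists by the Schauder-Tychonoff theorem.

We call $\Omega$ *admissible with margin* $\eta>0$ if it is a union of intervals, all its intervals and gaps have length at least $\eta$, and

$$
W_\Omega\le w_F-\eta\ \text{ on }\Omega,\qquad W_\Omega\ge r+\eta\ \text{ on }\partial\Omega .
$$

The first inequality prevents holes from opening, and the second makes the edges bistable. Such a field is unique (Appendix B).

If $Z_j$ is the endpoint nearest to $z$ and $w_j=W_\Omega(Z_j)$, the two scales combine into the profile

$$
u_\Omega(x)=V_{w_j}\big(\pm(x-\sigma Z_j)\big)+\mathbf 1_\Omega(z)\,[\,u_+(W_\Omega(z))-u_+(w_j)\,].
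$$

The upper sign is for right endpoints.

### D. Reduced dynamics

For a solution of (1), let $\Omega(t)=\{z:u(\sigma z,t)>u_F\}$, $X_j=\sigma Z_j$ and $d(t)=\|u(\cdot,t)-u_{\Omega(t)}\|_\infty$.

**Theorem 1.** For $\eta>0$ and small $\epsilon>0$ there is $\epsilon'>0$ with the following property. Let $\sigma>1/\epsilon'$, $d(0)\le\epsilon'$ and $t_1\le\infty$. Suppose that for $0\le t<t_1$:

(i) $\Omega(t)$ is admissible with margin $\eta$;

(ii) $u\le\epsilon'$ at the points outside $\Omega(t)$ where $W_{\Omega(t)}<r+\eta/2$.

Then, for $0\le t<t_1$,

$$
d(t)\le\epsilon,\qquad \big|\dot X_j\mp c\big(W_{\Omega(t)}(Z_j)\big)\big|\le\epsilon . \tag{4}
$$

No edges are created or destroyed, so (i) can fail only through the motion of existing edges.

The bounds do not depend on $t_1$ or on the number of edges. For $m>1$ and $\eta<|r|$, condition (ii) is empty. The proof is in Appendix B.

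## III. Localized structures

Let $m>1$ and $c(0)>0$. By Lemma 1, $c$ has a unique zero $w_M$, the Maxwell value of the competition. If $w_M<\rho_F/2$, define $L_\pm$ and $L_{\max}$ by

$$
k[\Phi(L_-)-\tfrac12]=w_M=\rho_F[\Phi(L_+)-\tfrac12],\qquad k[2\Phi(L_{\max}/2)-1]=w_F ,
$$

with $L_{\max}=\infty$ if $k\le w_F$.

**Theorem 2.** Suppose $L_+<L_{\max}$, and fix $L_0\in(0,L_{\max})$ and $\epsilon>0$. Let $\sigma$ be large, and let $u_0$ be even and sufficiently close to the profile of an interval of length $L_0$. Then $\Omega(t)$ is a single interval with $d(t)\le\epsilon$ for all $t\ge0$, and its length eventually stays in $[L_--\epsilon,L_++\epsilon]$. The same holds for periodic arrays of such patches, for all sufficiently long periods at once.

*Proof.* For an interval of length $L$, Eq. (3) and $\rho_F\le f\le k$ give

$$
W_\Omega\le k[2\Phi(L/2)-1],\qquad \rho_F[\Phi(L)-\tfrac12]\le w_j\le k[\Phi(L)-\tfrac12].
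$$

The interval is therefore admissible for $L<L_{\max}$. By (4), its edges advance when $L\le L_--\epsilon$ and retreat when $L\ge L_++\epsilon$. So the length stays in a compact admissible range and enters the stated interval. Distant periodic copies change these bounds by an arbitrarily small amount. ∎

These hypotheses are met in the *Posidonia* family. By Lemma 1(d), $c(0)$ is positive for $m$ just above $1$ and becomes negative before $w_F$ reaches zero. Just below its first zero, $w_M$ and $L_+$ are small, so $L_+<L_{\max}$. The last assertion of the theorem supports, within the class of periodic solutions, the suggestion in Ref. [3] that stripes persist down to zero wavenumber.

## IV. Fronts

### A. The marginal stability speed is a lower bound

The first result holds for every $\sigma$, including the fitted value. It adapts an argument of Hamel and Ryzhik [4].

**Proposition 1.** Let $r>0$ and $u_0\not\equiv0$. For every $0<v_0<2\sqrt r$,

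$$
\liminf_{t\to\infty}\ \min_{|x|\le v_0t}u(x,t)>0 .
$$

*Proof.* Consider the *tube* $\underline u=A(t)e^{-v\xi/2}\cos\beta\xi$, where $\xi=x-x_0-vt$ and $|\xi|<\pi/2\beta$. It satisfies

$$
\underline u_t-\underline u_{xx}=(\dot A/A+v^2/4+\beta^2)\,\underline u .
$$

At a first contact with $u$ from below we would have $u_t\le\underline u_t$ and $u_{xx}\ge\underline u_{xx}$. By (1), this is impossible if

$$
\dot A/A<r-W-v^2/4-\beta^2-CA \tag{5}
$$

at the contact point, where $C=C(v,\beta)$.

For fixed $\sigma$ and $t\ge1$, $W$ is small wherever $u$ is small enough. Indeed, a limit that vanishes at one point vanishes identically at that time, by the strong maximum principle. Hence (5) holds with a small constant $A$ and small $\beta$, uniformly for $|v|\le v_1$, where $v_0<v_1<2\sqrt r$. Placing these tubes under $u(\cdot,1)>0$ proves the claim. ∎

Nonlocal competition therefore cannot reduce the asymptotic speed below $2\sqrt r$. The slower propagation reported in Ref. [3] cannot be the long-time behavior of Eq. (1).

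### B. Competition at the edge of a meadow

Let $W_e$ be the field of the half-line $z<0$, and put $w_e=W_e(0)$. We assume $\sup W_e<w_F$. Appendix D proves this for the *Posidonia* values whenever $m\le1.03$.

**Proposition 2.** As $z\to-\infty$, $W_e$ tends to the solution of $w_P=f(w_P)$, and

$$
\int_{w_e}^{w_P}f(w)\,dw=\tfrac12w_P^2 . \tag{6}
$$

*Proof.* Limits of $W_e$ at $-\infty$ solve (3) with $\Omega=\mathbb R$. By uniqueness they equal the constant $w_P$. Put $\rho=\mathbf 1_{z<0}f(W_e)$. Then

$$
\int_{W_e(-L)}^{w_e}f\,dw=\int_{-L}^\infty\rho\,W_e'\,dz=\int_{-L}^\infty\!\int_{\mathbb R}\rho(z)\,G'(z-z')\,\rho(z')\,dz'\,dz .
$$

The part with $z'>-L$ vanishes because $G'$ is odd. As $L\to\infty$ the rest tends to $-w_P^2\int_0^\infty G=-w_P^2/2$. ∎

Similar uses of kernel symmetry occur in radiative transfer [10] and in neural fields [11]. The shape of the kernel does not appear in (6).

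In terms of the bulk density $u_P=u_+(w_P)$ and the edge density $u_e=u_+(w_e)$, the law is elementary:

$$
Q(u_e)=Q(u_P)+\tfrac k2\phi(u_P)^2,\qquad Q(u)=Bu^2+2B(1+u)e^{-u}-\tfrac m2\phi(u)^2 .
$$

For the *Posidonia* values at $m=1$ it gives $u_P\approx2.58$, $u_e\approx4.65$ and $w_e\approx0.39$. The limiting overshoot is thus about 80%.

### C. P-U fronts

For $r<0$ put $c_e=c(w_e)$. For $r\ge0$ we assume that the edge is *pushed*. This means that Eq. (2) with $w=w_e$ has a front $V(x-c_et)$ from $u_+(w_e)$ to $0$ with

$$
V'<0,\qquad c_e>0,\qquad c_e^2/4>r-w_e,\qquad V=O(e^{-c_ex/2}).
$$

If $w_e>r$ and $c(w_e)>0$, this holds with $V=V_{w_e}$, by Lemma 1 and the maximum principle in the tail. For the *Posidonia* values that covers $0.67\le m\le1$ (Appendix D). For $w_e\le r$ it is a hypothesis on the scalar equation (2).

Take initial data with a single edge at $X(0)=0$ and with $d(0)\to0$ as $\sigma\to\infty$. Assume that $u_0\le Ce^{-c_ex/2}$ for $x\ge0$ and that $u_0=0$ for $x\ge\sqrt\sigma$. We call the front *coherent* on a time interval if $\Omega(t)$ remains a half-line and, uniformly on that interval, $d\to0$ and $\dot X\to c_e$ as $\sigma\to\infty$.

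**Theorem 3.** Let $\gamma=r-c_e^2/4$.

(a) If $\gamma<0$, the front is coherent on $[0,\infty)$.

(b) If $\gamma>0$, let $T_*$ be the infimum of the durations $T$ for which some path $\zeta\ge0$ with $\zeta(0)=0$ has negative action

$$
\mathcal A[\zeta]=\int_0^T\Big[\tfrac14(\dot\zeta+c_e)^2+W_e(\zeta)-r\Big]dT' .
$$

Then $0<T_*<\infty$. The front is coherent on $[0,T\sigma]$ for every $T<T_*$, and for no $T>T_*$.

(c) As $\gamma\downarrow0$, with the parameters converging to values that satisfy the hypotheses,

$$
\gamma T_*\to\min_{z\ge0}\Big[\sqrt r\,z+\int_0^\infty\!\sqrt{W_e}+\int_z^\infty\!\sqrt{W_e}\Big]. \tag{7}
$$

The proof is in Appendix C. The pushed front is thus permanent when $c_e>2\sqrt r$ and temporary when $c_e<2\sqrt r$. Its speed is given by the same scalar problem on both sides of the threshold, and its lifetime diverges like $\sigma/(4r-c_e^2)$. This accounts for a measured speed that continues the pushed branch and passes below the marginal stability curve, as in Ref. [3]. For *Posidonia* the time unit $\sigma/\omega_b$ is about 460 years.

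### D. S-U fronts and arbitrary wakes

At higher mortality holes open behind the front, and Theorem 1 no longer applies. The leading edge, however, has vegetation on one side only, so it feels at most half of the maximal competition.

**Theorem 4.** Let $m>1$, $k/2<w_F$ and $c(k/2)>0$. Fix a nonincreasing $u_0$ with $u_0(-\infty)>u_F$, $u_0=0$ for $x\ge0$, and $u_0'<0$ where $0<u_0\le u_F$. For every $\epsilon>0$ and all large $\sigma$, the rightmost point $X(t)$ at which $u\ge u_F$ satisfies

$$
\liminf_{t\to\infty}X(t)/t\ge c(k/2)-\epsilon .
$$

The proof is in Appendix C. Nothing is assumed about the wake, and the state P need not exist.

Since $w_e$ is close to $k/2$, this bound nearly coincides with the P-U speed. That is consistent with the common speed curve found in Ref. [3].

Theorems 2 and 4 also bracket the arrest of invasion. At $m=2.2$, near the arrest found numerically, $w_F\approx0.650$ and $\rho_F\approx0.746$. Patches then remain localized if $0<w_M<0.36$, whereas a meadow invades if $w_M>0.40$.

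## Conclusions

We have analyzed the nonlocal clonal growth model directly, without a gradient expansion. The main results are:

(i) For wide competition, patches, holes, stripes and fronts with admissible edges follow the law (3)–(4), with errors that are uniform in time.

(ii) Single patches and long-wavelength arrays persist forever, with explicit bounds on their size.

(iii) The P-U speed is fixed by the equal-area law (6). The pushed front is permanent above the marginal stability speed and has lifetime $T_*\sigma$ below it. In the bistable regime, invasion with any wake proceeds at least at the speed $c(k/2)$, up to a vanishing error, whenever that speed is positive.

Apart from Proposition 1, the results for Eq. (1) are asymptotic in $\sigma$, and we give no error estimate at $\sigma=27.8$. The function $c(w)$ is characterized but is not known in closed form. We have not proved that the speed equals $2\sqrt r$ after a slow front loses coherence. The local version of the model, S-P fronts and two-dimensional fronts are not treated.

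## Appendix A: The edge equation

We combine the squeezing and sliding methods of Refs. [12–15]. The quasilinear and nonlocal terms require a separate proof.

**1. Uniform solutions.** Two solutions of $\dot y=y(g(y)-w)$ satisfy

$$
\frac{d}{dt}\ln(y_1/y_2)=g(y_1)-g(y_2).
$$

Solutions in $[0,h]$ decay. Those in $[u_F,M]$ move away from $u_F$ and converge to a unique entire solution $y_+(t)$. Backward in time, those in $[h,u_F]$ converge to a unique entire solution $y_-(t)\in[u_-(w_1),u_-(w_2)]$. Here $w$ is extended by constants if necessary.

By comparison, an ancient solution of (2) never exceeds $y_+$. It equals $y_+$ if it stays above $u_F$, and it vanishes if it stays below $h$.

**2. Bounded speed.** Let $\chi$ be a smooth decreasing ramp from $M$ to $h$. Then $\chi(\epsilon(x-Ct))$ is a supersolution for small $\epsilon$ and large $C$. Near $M$ and $h$ the reaction is strictly negative, and elsewhere the transport term dominates. The positive part of a ramp from $u_F$ to $-1$, moving left, is likewise a subsolution. Hence

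$$
X^+(t+\tau)\le X^+(t)+C(1+\tau),\qquad X^-(t+\tau)\ge X^-(t)-C(1+\tau). \tag{A1}
$$

Taking limits, an ancient solution of bounded width approaches $y_+$ behind its edge and $0$ ahead of it. The approach is uniform in time, and the $x$-derivatives tend to zero.

**3. Sliding.** Let $v$ and $\tilde v$ be two such solutions whose edges stay a bounded distance apart. Shift $v$ to the right by $\xi$, with $\xi$ bounded below. The difference $D=v-\tilde v$ obeys

$$
D_t=(1+\delta v)D_{xx}+\delta(v_x+\tilde v_x)D_x+[\delta\tilde v_{xx}+\tilde R-Bv(v+\tilde v)]D+mv\,J*[\phi(v)-\phi(\tilde v)],
$$

where $\tilde R$ is the bracket in (2) evaluated at $\tilde v$. Call $|x-\tilde X^+|\le N$ the *core*.

For large $N$, $D\ge0$ in the core implies $D\ge0$ everywhere. To see this, use $D$ ahead of the core and $D/y_+$ behind it, and suppose that the infimum is $-\mu<0$. After passing to a limit it is attained. At that point the time derivative is at least $\mu(w-r-o(1))$ ahead, or $\mu(-y_+g'(y_+)-o(1))$ behind, where $o(1)\to0$ as $N\to\infty$. Both are positive, which is impossible at a minimum.

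In the core $\tilde v$ stays uniformly below $y_+$, by the strong maximum principle and compactness. So $D\ge0$ for large $\xi$. Decrease $\xi$ to the last value $\xi_*$ for which this remains true. There the infimum of $D$ over the core is zero, so some limit of $D$ vanishes identically.

For $\tilde v=v$, a value $\xi_*>0$ would produce a spatially periodic limit with an edge, which is absurd. Thus $v$ is nonincreasing. The strong maximum principle gives $v_x<0$, uniformly in the core by compactness.

**4. Bounded width.** We claim that there are $\eta,\tau_0>0$ such that every nonincreasing solution satisfies

$$
\begin{aligned}
v(\cdot,t)\le(1+\eta)y_-(t),\ \ v(x_0,t)\le h\ &\Longrightarrow\ v(x_0-1,t+\tau_0)<h,\\
v(\cdot,t)\ge(1-\eta)y_-(t),\ \ v(x_0,t)\ge u_F\ &\Longrightarrow\ v(x_0+1,t+\tau_0)>u_F .
\end{aligned} \tag{A2}
$$

By compactness it suffices to treat $\eta=0$. For $v=y_-(1+p)$ the linearized operator is

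$$
(1+\delta y_-)p_{xx}+y_-[m\phi'(y_-)J*p-2By_-p],
$$

and $g'(y_-)$ is uniformly positive.

Let $\chi=\cos\beta x$ on $|x|\le\pi/2\beta$ and zero elsewhere. On its support, $J*\chi>0$ and $J*\chi\ge(1-o(1))\chi$ as $\beta\to0$. For small $\beta$ the operator therefore maps $\chi$ to at least $\nu\chi+\nu'$ there, with $\nu,\nu'>0$. It follows that $y_-[1\mp\epsilon e^{\nu t}\chi(x-x_1)]$ are super- and subsolutions until their amplitude reaches a fixed $\epsilon_0$.

In the first case of (A2), the strong maximum principle puts $v$ below the supersolution after unit time, with $\epsilon$ depending only on $x_1-x_0$. After a bounded time, monotonicity gives $v\le(1-\epsilon_0)y_-$ on $[x_1,\infty)$. The uniform solution starting from that level falls below $h/2$ in bounded time. By continuous dependence, $v<h$ on $[x_1+L,\infty)$, with $L$ independent of $x_1$. Choose $x_1=x_0-1-L$. The second case is symmetric.

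Suppose now that either width bound in (a) fails. By (A1) there are nonincreasing solutions on $[-\tau_n,0]$, with $\tau_n\to\infty$, whose widths satisfy

$$
\ell_n(0)\to\infty,\qquad \ell_n(t)\le\ell_n(0)+1 .
$$

The limit about $X_n^+(0)$ has $v(0,0)=h$ and $v(\cdot,0)\le u_F$. The function $v(-\infty,t)$ is a uniform solution, so by Step 1, $v\le(1+\eta)y_-$ for all $t\le t_0$, with some $t_0<0$.

If $v(1,t_j)\le h$ along a sequence $t_j\to-\infty$, iterating (A2) and using (A1) gives $v(\cdot,t_0)\le h$. This contradicts $v(0,0)=h$. Hence, for each sufficiently negative $t$ and large $n$, $X_n^+(t)\ge X_n^+(0)+1$. Symmetrically, $X_n^-(t)\le X_n^-(0)-1$. Then $\ell_n(t)\ge\ell_n(0)+2$, a contradiction. This proves (a).

**5. Constant $w$.** Limits of a nonincreasing solution provide an entire solution $v$ of bounded width. For small $\eta,\nu$ and large $K$, the functions

$$
\big[v\big(x\mp K\eta(1-e^{-\nu t}),t\big)\pm\eta e^{-\nu t}\big]_+ \tag{A3}
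$$

are super- and subsolutions [12]. Outside the core this follows from the stability of $0$ and $u_+$. Inside it the shift dominates, because $v_x$ is uniformly negative.

These barriers show that the edge of any ancient solution of bounded width moves by $p(\tau)+O(1)$ in time $\tau$, where $p$ is the displacement of $v$. Thus $p$ is additive up to a bounded error, and $p(\tau)=c\tau+O(1)$.

Slide such a solution against its own time translate by $\tau$. The contact limit is periodic up to a shift, and that shift must be $c\tau$. Exchanging the roles gives the reverse inequality, so the solution is a traveling front. Sliding two fronts gives uniqueness.

Uniqueness and (a) give continuity of $c$ in $w$, and likewise in $m$. Comparison shows that $c$ is nonincreasing. If $w<w'$ had equal speeds, sliding $V_w$ onto $V_{w'}$ would produce a contact with a strict supersolution, which is impossible. This proves (b).

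In (c), after a fixed time the solution lies above a translate of $[V_{w_2}-\eta]_+$, and (A3) applies.

**6. Sign of the speed.** Put $q=(1+\delta V)V'$, $\varphi=\phi(V)$ and $d\mu=|\varphi'|dx$. The front equation is

$$
-cV'=q'+V(g(V)-w)+mV(J*\varphi-\varphi).
$$

We have $J*\varphi-\varphi=\int\Gamma(x-x')\,d\mu(x')$, where $\Gamma$ is odd and $\Gamma(\xi)=\int_\xi^\infty J$ for $\xi>0$. So $\int\omega\,(J*\varphi-\varphi)\,d\mu$ vanishes for constant $\omega$ and is nonpositive for decreasing $\omega$.

Multiplying the equation by $-q$ and integrating gives

$$
c\int qV'\le\int_0^{u_+}u(1+\delta u)(g-w)\,du .
$$

Next multiply by $-\varphi'/V=-\chi q$, where $\chi=e^{-V}/[V(1+\delta V)]$ increases with $x$. Boundary terms vanish because $|V'|\le CV$ by Harnack's inequality. We obtain

$$
c\int\frac{\varphi'V'}{V}=\frac12\int\chi_xq^2+\int_0^{u_+}(g-w)e^{-u}du>\int_0^\infty(g-w)e^{-u}du=1-\frac m2-2B-w .
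$$

This proves (d). ∎

## Appendix B: The reduction

### 1. Rigidity of the competition field

The positivity of the Fourier transform of $G$ is used here, as in Ref. [16].

**Lemma 2.** Suppose $W_\Omega\le w_F-\eta$ on $\Omega$, and put $\bar y=u_+(W_\Omega)$. Let $y(z,t)\in[u_F,M]$ solve

$$
y_t=y\,[\,g(y)-kG*(\mathbf 1_\Omega\phi(y))\,],\qquad z\in\Omega .
$$

If $y$ is ancient, or starts from $\bar y$, then $y=\bar y$.

*Proof.* Put $p=\mathbf 1_\Omega[\phi(y)-\phi(\bar y)]$ and

$$
e=\mathbf 1_\Omega\int_{\bar y}^y\frac{\phi(\xi)-\phi(\bar y)}{\xi}\,d\xi ,
$$

which is comparable to $p^2$. Since $g$ is concave and $\bar y$ is bounded away from $u_F$,

$$
e_t=p\,[g(y)-g(\bar y)]-kp\,G*p\le-\nu p^2-kp\,G*p .
$$

Let $\omega=e^{-\epsilon|z|}$. We have $\int\omega p\,G*(\omega p)\ge0$ and $|\omega(z)/\omega(z')-1|\le e^{\epsilon|z-z'|}-1$. Young's inequality then gives

$$
\int\omega^2p\,G*p\ge-C\epsilon\int\omega^2p^2 .
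$$

For small $\epsilon$, the bounded quantity $\int\omega^2e$ decays exponentially. It must therefore vanish. ∎

Applied to stationary $y$, the lemma shows that $W_\Omega$ is the only solution of (3) that is at most $w_F$ on $\Omega$. By compactness, $W_\Omega$ depends continuously on the endpoints among sets with a given margin.

### 2. Proof of Theorem 1

Take $\epsilon$ small, with $k\epsilon\le\eta/4$ and $\epsilon<u_-(r+\eta/4)/2$. While $d\le\epsilon$, interpolation with the uniform $C^2$ bound shows that the level $u_F$ is crossed transversally. The edges therefore persist and move with bounded speed $-u_t/u_x$.

Suppose the theorem fails for a sequence $\epsilon_n'\to0$. Stop each solution when an error in (4) first reaches $\epsilon$. Translate that time, and a point with error at least $\epsilon/2$, to the origin.

Along a subsequence the sets $\Omega_n(t)$ converge locally to an admissible set $\Omega$. It is independent of $t$, because the edges move at speed $O(1/\sigma_n)$ in $z$. Also $W_n(\sigma_nz,t)$ converges to a field $W(z,t)$ with $|W-W_\Omega|\le k\epsilon$.

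Consider limits about points $\sigma_nz_n$, with $z_n\to z$, whose distance from all edges diverges. They solve (2) with $w=W(z,t)$, and they are either ancient or start from the uniform value prescribed by $u_\Omega$.

- At vegetated points the limit is at least $u_F$, and $w\le w_F-3\eta/4$. By Step 1 of Appendix A it is the uniform solution $y(z,t)$ determined by $W(z,\cdot)$.
- At bare points with $W_\Omega(z)<r+\eta/2$ it vanishes by (ii).
- At other bare points it is at most $\epsilon$, and $w\ge r+\eta/4$. It vanishes by Step 1.

Dominated convergence gives $W=kG*(\mathbf 1_\Omega\phi(y))$, and Lemma 2 gives $W=W_\Omega$. So the error tends to zero at points far from the edges.

A limit about an edge solves (2) with the constant $w=W_\Omega(0)$. It has bounded width, and it is ancient or starts from $V_w$. By Lemma 1(b) it is the traveling front. Convergence in $C^{2,1}$ makes both errors tend to zero, a contradiction. ∎

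### 3. Pushed edges

Let $\Omega$ be a half-line with a pushed edge, and put $\lambda=c_e/2$. For any fixed $C_0,z_1>0$, Theorem 1 remains true without the condition on $\partial\Omega$ if (ii) is replaced by

(ii′) $u\le C_0e^{-\lambda(x-X)}$ for $0\le x-X\le z_1\sigma$, and $u\le\epsilon'$ further ahead.

Bare limits vanish by (ii′). It remains to identify an ancient limit $v$ about the edge.

Choose $0<\lambda'<\lambda$ with $c_e\lambda'-\lambda'^2>r-w_e$. Let $\omega(\xi)$ be smooth and positive, equal to $1$ far to the left and to $e^{-\lambda'\xi}$ far to the right. With $\xi=x-X(t)$, the bounds $d\le\epsilon$ and (ii′) give

$$
|v-V(\xi)|\le\eta_1\,\omega(\xi),\qquad \eta_1\to0\ \text{ as }\epsilon\to0 .
$$

Outside a bounded core, the linearization at $V$ in the moving frame maps $\omega$ to at most $-2\nu\omega$, for some $\nu>0$. As in Ref. [17], the barriers (A3) therefore work with the perturbation multiplied by $\omega$. Starting them at times tending to $-\infty$ traps $v$ between two translates of $V(x-c_et)$.

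Slide the upper translate back as in Step 3 of Appendix A, using $D/\omega$ ahead of the core. A contact at finite time gives equality. A contact along $t_n\to-\infty$ makes $v(\cdot,t_n)$ converge to that translate in the norm weighted by $1/\omega$. The barriers with $\eta_1\to0$ then give equality again. ∎

## Appendix C: Fronts

### 1. Proof of Theorem 3

For $r<0$ apply Theorem 1. For $r\ge0$ we use the exponential-scale method of Ref. [18].

As long as (ii′) holds, so does (4). Regard $u$ as a solution of the linear equation

$$
p_t=(1+\delta u)p_{xx}+\delta u_xp_x+Rp ,
$$

where $R$ is the bracket in (1). Put $z=(x-X(t))/\sigma$ and $T=t/\sigma$. For $x\ge X+N$, the quantities $u$, $u_x$, $J*\phi(u)$ and $W-W_e(z)$ are arbitrarily small when $N$ and $\sigma$ are large and $\epsilon$ is small. Hence, if $\psi_z$ and $\psi_{zz}$ are bounded, $e^{-\sigma\psi(z,T)}$ is a supersolution wherever

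$$
\psi_T+\psi_z^2-c_e\psi_z+r-W_e\le-\epsilon_1<0 . \tag{C1}
$$

For $\psi=\lambda z$ the left side equals $\gamma-W_e$.

**Part (a).** Here (C1) holds for all $z>0$ with $\psi=\lambda z$. Thus $u\le C_1e^{-\lambda(x-X)}$, where $C_1$ depends only on $N$, $M$ and the initial bound. With $C_0=2C_1$, condition (ii′) can never fail.

**Part (c), and $0<T_*<\infty$.** Write

$$
\mathcal A=\lambda[\zeta(T)-\zeta(0)]+\int\big(\tfrac14\dot\zeta^2+W_e-\gamma\big). \tag{C2}
$$

The field $W_e$ decreases to zero on $z>0$, and $w_e>\gamma$. A path with negative action must therefore reach the point $z_\gamma>0$ where $W_e=\gamma$. It also satisfies

$$
\gamma T>\lambda\zeta(T)+\int\sqrt{W_e}\,|d\zeta| .
$$

This gives $T_*>0$ and the lower bound in (7).

Going far out and waiting gives negative action, so $T_*<\infty$. For small $\gamma$, travel to $\gamma^{-1/4}$ at speed $2\sqrt{W_e+\gamma}$, wait, and return by the same rule to the minimizer in (7). The travel takes time $O(\gamma^{-3/4})$. Since $W_e\le k\Phi(-z)$, waiting for a time $O(1/\gamma)$ adds only $o(1)$ to $\int W_e$. This gives the upper bound.

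**Coherence before $T_*$.** Fix $T_1<T_2<T_*$. No nonconstant path from $0$ of duration at most $T_2$ has $\mathcal A\le0$. Otherwise, by (C2), slowing it slightly would make the action negative before $T_*$.

Consequently, for small $z_1<z_\gamma$, every such path ending at $z_1$ has $\mathcal A>\lambda z_1$. A path violating this must visit $z_\gamma$, and letting $z_1\to0$ would give a nonconstant loop with $\mathcal A\le0$.

Define

$$
\Psi(z,T)=\inf\{N_1\zeta(0)+\mathcal A[\zeta]\},
$$

over nonnegative paths of duration at most $T$ that end at $z$. Then $\Psi\le N_1z$. Shifting paths and taking positive parts shows that $\Psi$ is Lipschitz in $z$. By weak lower semicontinuity in $H^1$, for large $N_1$ there is $\nu>0$ such that, for $T\le T_2$,

$$
\Psi(z_1,T)\ge\lambda z_1+\nu,\qquad \Psi(z,T)\ge\nu\quad(z\ge z_1).
$$

Extending a path with velocity $v$ gives

$$
\Psi(z+v\tau,T+\tau)\le\Psi(z,T)+\tau\big[\tfrac14(v+c_e)^2+W_e(z)-r\big]+O(\tau^2).
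$$

Mollify $\Psi$, averaging over slightly larger $z$ and $T$, subtract $2\epsilon_1(1+T)$, and optimize over $v$. For small $\epsilon_1$ this yields a smooth $\psi$ satisfying (C1) for $T\le T_1$. It is nonpositive for $z\le z_0$, with some $z_0>0$, and it obeys the two lower bounds with $\nu/2$.

Comparison on $z\ge z_0$ gives $u\le Me^{-\sigma\psi}$. So $u\le e^{-\lambda z_1\sigma}$ at $z=z_1$, and $u$ is exponentially small beyond. On $z\le z_1$ we have $W_e>\gamma$, so comparison with $\psi=\lambda z$ gives $u\le C_1e^{-\lambda(x-X)}$ there. Thus (ii′) holds up to time $T_1\sigma$.

**Loss of coherence after $T_*$.** Suppose the front is coherent up to $T_3\sigma$, with $T_3>T_*$. Choose a piecewise linear path of duration less than $T_3$, positive after its start, whose action stays negative when a small $\epsilon_1$ is added to the integrand.

Start a tube just behind the edge and let it follow the line $c_et+\sigma\zeta(t/\sigma)$, with

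$$
\dot A/A=-\big[\tfrac14(\dot\zeta+c_e)^2+W_e(\zeta)-r+\epsilon_1\big],\qquad \beta^2<\epsilon_1/2 .
$$

At each corner, narrow the tube and reduce $A$ by a constant factor. By (5), the tube stays below $u$ while $A\le A_0$, a small constant independent of $\sigma$.

The amplitude first becomes exponentially small, by (C2). Because the total action is negative, it later reaches $A_0$, at a point where $\zeta$ is bounded away from zero. There $u\ge A_0$ at a distance of order $\sigma$ ahead of the edge, which contradicts $d\to0$. ∎

### 2. Proof of Theorem 4

We may assume $\epsilon<c(k/2)$. Choose $w_1=0$ and $w_2>k/2$ with $c(w_2)>c(k/2)-\epsilon/2$, and take $h$ with $kh<w_2-k/2$. Put $X^+=\sup\{x:u>h\}$.

Since $u\le h$ ahead of $X^+$, for large $\sigma$ we have

$$
0\le W\le w_2\quad\text{for }x\ge X^+(t)-2\sqrt\sigma .
$$

The first inequality in (A1) also holds for Eq. (1), because $W\ge0$.

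Let $\ell$ exceed by one both width bounds of Lemma 1(a), the second taken for $u_0$. We claim that for all $t$

$$
u(\cdot,t)\ge u_F\quad\text{on }[X^+(t)-\sqrt\sigma,\ X^+(t)-\ell]. \tag{C3}
$$

Fix $\tau$ large. For $t\le\tau$ and large $\sigma$, (C3) follows by taking limits. These solve (2) with initial value $u_0$ or $u_0(-\infty)$.

Suppose (C3) holds up to time $t_0\ge\tau$, and let $\tau\le t\le t_0+\tau$. Apply Lemma 1(c), through limits, to both ends of the interval at time $t-\tau$. Since $c(w_2)>0$ and $\tau$ is large,

$$
u(\cdot,t)>u_F\quad\text{on }\big[X^+(t-\tau)-\sqrt\sigma,\ X^+(t-\tau)+(c(w_2)-\epsilon/2)\tau\big]. \tag{C4}
$$

With (A1), this gives (C3) up to time $t_0+\tau$, but with $\ell$ replaced by $C(1+\tau)$.

If the original $\ell$ failed along a sequence $\sigma\to\infty$, take a limit about $X^+$ at the failing times. It solves (2), has bounded width, and is ancient or starts from a translate of $u_0$. It is therefore strictly decreasing across the edge, with width at most $\ell-1$. This is a contradiction.

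The required size of $\sigma$ does not depend on $t_0$, so (C3) holds for all $t$. Iterating (C4) proves the theorem. ∎

## Appendix D: The *Posidonia* values

For $m\le0.67$ we have $W_e\le k\phi(B^{-1/2})<0.7981<w_F$.

For larger $m$, take $\rho_0\le\rho_F$ and $F\ge\max_{0\le w\le k}[f(w)+w/2]$. With $\rho=\mathbf 1_{z<0}f(W_e)$, the function $\rho+W_e/2$ is at most $F$ for $z<0$ and at most $k/4$ for $z>0$. Convolving with $G$ gives

$$
W_e+\tfrac12G*W_e\le F-(F-k/4)\Phi(z).
$$

Moreover $G*G\ge G/\sqrt2$ pointwise, so

$$
G*W_e-W_e/\sqrt2\ge\rho_0\big[\Phi(-z/\sqrt2)-\Phi(-z)/\sqrt2\big].
$$

Combining the two,

$$
(1+2^{-3/2})W_e\le F-\tfrac{\rho_0}{2}(1-2^{-1/2})+\tfrac{\rho_0}{2}\Phi(z/\sqrt2)-\big(F-\tfrac k4+2^{-3/2}\rho_0\big)\Phi(z).
$$

For the values below, the last two terms are at most $0.353\,\Phi(z/\sqrt2)-1.15\,\Phi(z)$. This is less than $0.007$, its maximum being at $z\approx-2.47$.

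Substituting $w=g(u)$ shows that $F$ may be taken as the larger of $k+\frac12w_F(m+2k)$ and $\rho_F+k/2$. Here $w_F(m)=1-2Bu_F-Bu_F^2$, with $u_Fe^{u_F}=m/2B$. Since $w_F$ decreases and $\rho_F$ increases with $m$, endpoint values suffice:

| $m$ | $F$ | $\rho_0$ | $\sup W_e\le$ | $w_F\ge$ |
|---|---|---|---|---|
| 0.67–0.90 | 1.123 | 0.676 | 0.7620 | 0.7670 |
| 0.90–1.00 | 1.116 | 0.698 | 0.7542 | 0.7550 |
| 1.00–1.03 | 1.113 | 0.705 | 0.7512 | 0.7515 |

Thus $\sup W_e<w_F$ for all $m\le1.03$.

For $0.67\le m\le1.03$ we also have $w_e\ge\rho_F/2\ge0.338>r$ and $w_e\le0.4<1-m/2-2B$. The edge is therefore bistable, and $c_e>0$ by Lemma 1(d).

## References

[1] M. Rietkerk and J. van de Koppel, Trends Ecol. Evol. **23**, 169 (2008).

[2] D. Ruiz-Reynés *et al.*, Sci. Adv. **3**, e1603262 (2017).

[3] D. Ruiz-Reynés, L. Martín, E. Hernández-García, E. Knobloch and D. Gomila, arXiv:2001.00224.

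[4] F. Hamel and L. Ryzhik, Nonlinearity **27**, 2735 (2014).

[5] S. Penington, arXiv:1708.07965; E. Bouin, C. Henderson and L. Ryzhik, arXiv:1710.03628.

[6] O. Clifton, S. Dodson and D. B. Cooney, arXiv:2608.23964.

[7] X. Chen, Trans. Amer. Math. Soc. **334**, 877 (1992).

[8] J. Billingham, Nonlinearity **17**, 313 (2004).

[9] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968).

[10] U. Frisch and H. Frisch, Mon. Not. R. Astron. Soc. **173**, 167 (1975); G. B. Rybicki, Astrophys. J. **213**, 165 (1977).

[11] G. B. Ermentrout and J. B. McLeod, Proc. R. Soc. Edinburgh A **123**, 461 (1993).

[12] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[13] X. Chen, Adv. Differential Equations **2**, 125 (1997).

[14] W. Shen, Differential Integral Equations **19**, 241 (2006).

[15] H. Berestycki and F. Hamel, Commun. Pure Appl. Math. **65**, 592 (2012).

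[16] H. Berestycki, G. Nadin, B. Perthame and L. Ryzhik, Nonlinearity **22**, 2813 (2009).

[17] F. Rothe, Rocky Mountain J. Math. **11**, 617 (1981).

[18] M. Freidlin, Ann. Probab. **13**, 639 (1985); L. C. Evans and P. E. Souganidis, Indiana Univ. Math. J. **38**, 141 (1989).
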